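\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=3.5cm,right=3.5cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\frk}{frk}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\title{Differential symmetric signature by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brenner and Caminata that $k[x_1,\dots,x_n]^G$ has differential symmetric signature $1/|G|$ when $G$ is a finite small group of order invertible in $k$. Interpolation on a free orbit and Cramer's rule replace the Auslander correspondence, ramification theory and Hilbert quasi-polynomials. We also shorten the proof of their second theorem, that the signature of a homogeneous isolated hypersurface singularity of dimension $\geq3$ is $0$. Both arguments also determine the signature in the characteristics that these theorems exclude.
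\end{abstract}

\maketitle

\section*{Introduction}

The F-signature of Huneke and Leuschke \cite{HL02} measures a singularity of positive characteristic by the proportion of free summands in its Frobenius direct images. Looking for a substitute in arbitrary characteristic, Brenner and Caminata \cite{BC17} replaced these direct images by the modules
\[
\cC^q=\bigl(\Sym^q_R(\Omega_{R/k})\bigr)^{**}.
\]
The asymptotic proportion of free summands in $\cC^0\oplus\dots\oplus\cC^N$ is their \emph{differential symmetric signature} $s_{\dd\sigma}(R)$.

After treating Kleinian singularities in \cite{BC17}, they proved in \cite[Theorem 2.8]{BC19} that
\[
s_{\dd\sigma}\bigl(k[x_1,\dots,x_n]^G\bigr)=\frac1{|G|}
\]
whenever $G\subseteq\mathrm{GL}(n,k)$ is finite and small and $\chara k\nmid|G|$. This is the value found by Watanabe and Yoshida \cite{WY04} for the F-signature, and by Brenner, Jeffries and N\'u\~nez-Betancourt \cite[Theorem 7.1]{BJN} for a different invariant built from differential operators.

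The proof in \cite{BC19} is the only one we know in the literature. It uses the graded Auslander correspondence \cite{IT13} and its compatibility with reflexive symmetric powers \cite{BC17}. To identify $\Omega_{R/k}^{**}$ it uses a description of reflexive hulls obtained from local cohomology, and the theorem that the quotient map is unramified in codimension one. The limit is then computed with Hilbert quasi-polynomials.

We prove the formula without these tools (Theorem \ref{thm:quotient}). We start from a polynomial $h$ which is $1$ at one point of a free orbit and $0$ at the others. Orbit sums formed with $h$ give invariants with prescribed differentials, and covariants with prescribed values, at that point. Cramer's rule then computes the first and second duals of $\Sym^q_R(\Omega_{R/k})$, and the free rank is read off at the origin. The same $h$ traps the number of independent invariants of bounded degree between two binomial coefficients divided by $|G|$, which gives the limit.

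The intermediate facts are known, and our contribution is the direct route through them. For $q=1$, the description of $\cC^q$ by invariant differentials goes back to Knighten \cite{Kni73}; for all $q$ it is contained in \cite{BC19}. Lemma \ref{lem:dual} is an explicit form of Galois descent, which underlies the treatment of the Auslander correspondence in \cite[Section 2]{BC17}. The polynomial $h$ and the determinant of its conjugates are borrowed from Artin's proof of the normal basis theorem \cite{Art44}. The limit in Lemma \ref{lem:count} is classical, and Bryant \cite{Bry93} and Symonds \cite{Sym00} have stronger results in the same spirit.

The second theorem of Brenner and Caminata \cite[Theorem 3.7]{BC19} states that $s_{\dd\sigma}(R)=0$ for a homogeneous isolated hypersurface singularity $R=k[x_1,\dots,x_n]/(f)$ with $n\geq4$ and $\chara k\nmid\deg f$. Here we keep their plan, which they credit to Bruns: the modules $\Sym^q_R(\Omega_{R/k})$ are reflexive, and have no free summand for $q\geq1$. Both steps become shorter. A free resolution of length one replaces the geometry of the tangent scheme, and a comparison of terms of lowest degree replaces the reduction to $q=1$ and the analysis of that case.

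Section \ref{sec:prelim} fixes the definitions. Quotient singularities are treated in Section \ref{sec:quotient} and hypersurfaces in Section \ref{sec:hyper}. Each of these two sections ends with a remark on the excluded characteristics. No result of \cite{BC17} or \cite{BC19} is used.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is an algebraically closed field. Let $R$ be a finitely generated $\mathbb N$-graded $k$-domain with $R_0=k$, and put $R_{\leq N}=R_0\oplus\dots\oplus R_N$. The \emph{free rank} $\frk_RM$ of a finitely generated graded module $M$ is the largest rank of a graded free module onto which $M$ maps by a homomorphism of degree $0$. We write $M^*=\Hom_R(M,R)$, and $V^\vee$ for the dual of a vector space $V$. Tensor products are taken over $k$.

\begin{Def}[\cite{BC17}]
With $\cC^q=(\Sym^q_R(\Omega_{R/k}))^{**}$, the \emph{differential symmetric signature} of $R$ is the following limit, when it exists:
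\[
s_{\dd\sigma}(R)=\lim_{N\to\infty}\frac{\sum_{q=0}^N\frk_R\cC^q}{\sum_{q=0}^N\rank_R\cC^q}.
\]
\end{Def}

Recall that $M^*$ has the same rank as $M$, and does not change when $M$ is divided by a torsion submodule. Since $k$ is perfect, $\Omega_{R/k}$ has rank $\dim R$ \cite[Theorems I.4.8A and II.8.6A]{Har77}.

\section{Symmetric signature of quotient singularities}\label{sec:quotient}

Let $F$ be a vector space with basis $x_1,\dots,x_n$, where $n\geq2$. Let $G\subseteq\mathrm{GL}(F)$ be a finite group which is \emph{small}, that is, $\sigma-1$ has rank at least $2$ for all $\sigma\neq1$ in $G$. Put $S=\Sym_k(F)=k[x_1,\dots,x_n]$ and let $L$ be its fraction field. The invariant ring $R=S^G$ is a finitely generated graded domain of dimension $n$.

We view $S$ as the ring of polynomial functions on $F^\vee=k^n$, so that $(\sigma s)(z)=s(\sigma^{-1}z)$. Let $U\subseteq k^n$ be the set of points with trivial stabilizer. As $G$ is small, the complement of $U$ is a finite union of subspaces of codimension $\geq2$. Hence $U\neq\emptyset$, and
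\begin{equation}\label{eq:poles}
\text{an element of $L$ which is regular at every point of $U$ lies in $S$.}
\end{equation}
Indeed, its denominator in lowest terms has no zero in $U$, whereas the zero set of a nonconstant polynomial has codimension one.

For $z\in U$ the points $\sigma^{-1}z$ are distinct, so interpolation gives $h\in S$ with
\begin{equation}\label{eq:h}
h(z)=1,\qquad(\sigma h)(z)=0\quad\text{for all }\sigma\neq1.
\end{equation}

\subsection{Covariants and their duals}

Let $V$ be a finite-dimensional representation of $G$. The group acts diagonally on $S\otimes V\subseteq L\otimes V$, and $\cA(V)=(S\otimes V)^G$ is the $R$-module of \emph{covariants}. An element $m\in S\otimes V$ has a value $m(z)\in V$ at each point $z$, and an orbit sum $\Tr(m)=\sum_{\sigma\in G}\sigma m\in\cA(V)$.

\begin{Def}
An $R$-submodule $M\subseteq\cA(V)$ is \emph{full} if, for each $z\in U$, the values $m(z)$ with $m\in M$ span $V$.
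\end{Def}

Let $V_q$ be the space of forms of degree $q$ in $\dd x_1,\dots,\dd x_n$ with coefficients in $k$. It is a copy of the representation $S_q$, and $\Sym^q_S(\Omega_{S/k})=S\otimes V_q$. The differential of an invariant is invariant, so the inclusion $R\subseteq S$ induces a map
\[
\alpha_q\colon\Sym^q_R(\Omega_{R/k})\longrightarrow\cA(V_q).
\]
We denote its image by $M_q$.

\begin{Lemma}\label{lem:full}
The modules $\cA(V)$ and $M_q$ are full.
\end{Lemma}

\begin{proof}
Let $z=(z_1,\dots,z_n)\in U$ and take $h$ as in \eqref{eq:h}. For $v\in V$, the covariant $\Tr(h\otimes v)$ has value $v$ at $z$. Thus $\cA(V)$ is full.

Next consider $u_i=\Tr\bigl(h^2(x_i-z_i)\bigr)\in R$. The summand indexed by $\sigma\neq1$ is divisible by $(\sigma h)^2$, so its differential vanishes at $z$. The remaining summand gives $(\dd u_i)(z)=\dd x_i$. The monomials of degree $q$ in the $\dd u_i$ therefore are elements of $M_q$ whose values at $z$ span $V_q$.
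\end{proof}

The pairing of $V^\vee$ with $V$ extends to an equivariant $L$-bilinear pairing $\langle-,-\rangle$ of $L\otimes V^\vee$ with $L\otimes V$. It sends $\cA(V^\vee)\times\cA(V)$ into $R$.

\begin{Lemma}\label{lem:dual}
If $M\subseteq\cA(V)$ is full, then $\rank_RM=\dim_kV$, and $\Phi\mapsto\langle\Phi,-\rangle$ is an isomorphism $\cA(V^\vee)\to M^*$.
\end{Lemma}

\begin{proof}
Let $z\in U$, and choose $m_1,\dots,m_r\in M$ whose values at $z$ form a basis of $V$. Their determinant $D\in S$ with respect to a basis of $V$ satisfies $D(z)\neq0$, so they form an $L$-basis of $L\otimes V$. The coordinates of any $m\in M$ in this basis are unique, hence invariant. An invariant fraction $a/b$ is a quotient of elements of $R$, as one sees by passing to the denominator $\prod_\sigma\sigma b$. Thus $cm\in\bigoplus_iRm_i$ for some nonzero $c\in R$. In particular $\rank_RM=r$.

Given $\varphi\in M^*$, let $\Phi\in L\otimes V^\vee$ be the unique solution of the linear system
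\[
\langle\Phi,m_i\rangle=\varphi(m_i),\qquad i=1,\dots,r.
\]
By Cramer's rule $D\Phi\in S\otimes V^\vee$, so $\Phi$ is regular at $z$. With $m$ and $c$ as above we have $\langle\Phi,cm\rangle=\varphi(cm)$, and cancelling $c$ gives
\[
\langle\Phi,m\rangle=\varphi(m)\qquad\text{for all }m\in M.
\]
This last condition determines $\Phi$ and does not involve $z$. Hence $\Phi$ is regular on all of $U$, and it lies in $S\otimes V^\vee$ by \eqref{eq:poles}. Since $m$ and $\varphi(m)$ are invariant, each $\sigma\Phi$ satisfies the same condition, so $\sigma\Phi=\Phi$. Therefore $\varphi$ has exactly one preimage in $\cA(V^\vee)$.
\end{proof}

\subsection{Density of invariants}

\begin{Lemma}\label{lem:count}
There is an integer $e\geq0$ such that, for all $N\geq e$,
\[
\dim_kS_{\leq N-e}\ \leq\ |G|\dim_kR_{\leq N}\ \leq\ \dim_kS_{\leq N+e}.
\]
Consequently $\dim_kR_{\leq N}/\dim_kS_{\leq N}$ tends to $1/|G|$.
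\end{Lemma}

\begin{proof}
Take $z\in U$ and $h$ as in \eqref{eq:h}, and let $e=\deg h$. The matrix $H=(\sigma\tau h)_{\sigma,\tau\in G}$ becomes a permutation matrix at $z$, so $\det H\neq0$. Consider the linear maps
\[
R^{\oplus|G|}\to S,\quad(r_\tau)_\tau\mapsto\sum_\tau r_\tau\cdot\tau h,
\qquad\quad
S\to R^{\oplus|G|},\quad s\mapsto\bigl(\Tr(s\cdot\tau h)\bigr)_\tau.
\]
If $(r_\tau)_\tau$ is in the first kernel, applying every $\sigma\in G$ shows that it is a relation among the columns of $H$. If $s$ is in the second kernel, then $(\sigma s)_\sigma$ is a relation among the rows of $H$. So both maps are injective. They raise degrees by at most $e$, which proves the inequalities. The limit follows from $\dim_kS_{\leq N}=\binom{N+n}{n}$.
\end{proof}

\subsection{Computation of the signature}

\begin{Theorem}[Brenner--Caminata]\label{thm:quotient}
Let $n\geq2$, let $G\subseteq\mathrm{GL}(n,k)$ be finite and small with $\chara k\nmid|G|$, and let $R=k[x_1,\dots,x_n]^G$. Then $s_{\dd\sigma}(R)$ exists and equals $1/|G|$.
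\end{Theorem}

\begin{proof}
Since $\Omega_{R/k}$ has rank $n$, the module $\Sym^q_R(\Omega_{R/k})$ has rank $\dim_kV_q$. By Lemmas \ref{lem:full} and \ref{lem:dual} so does its image $M_q$. Hence the kernel of $\alpha_q$ is torsion, and two applications of Lemma \ref{lem:dual} give
\[
\cC^q\cong M_q^{**}\cong\cA(V_q^\vee)^*\cong\cA(V_q).
\]
These isomorphisms preserve degrees if we place $V_q$ in degree $q$ and $V_q^\vee$ in degree $-q$.

The averaging projection $V_q\to V_q^G$ induces a retraction of $\cA(V_q)$ onto its graded free submodule $\cA(V_q^G)=R\otimes V_q^G$. Thus $\frk_R\cC^q\geq\dim_kV_q^G$.

Conversely, suppose that $\cA(V_q)$ maps onto a free module of rank $a$. By Lemma \ref{lem:dual} there are $\Phi_1,\dots,\Phi_a\in\cA(V_q^\vee)$ and $m_1,\dots,m_a\in\cA(V_q)$ with $\langle\Phi_i,m_j\rangle=\delta_{ij}$. Evaluation at the origin gives
\begin{equation}\label{eq:origin}
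\langle\Phi_i(0),m_j(0)\rangle=\delta_{ij}.
\end{equation}
So the vectors $m_j(0)$ are linearly independent. They lie in $V_q^G$ because $G$ fixes the origin, and therefore $a\leq\dim_kV_q^G$.

As $V_q\cong S_q$, we have shown that $\frk_R\cC^q=\dim_kR_q$ and $\rank_R\cC^q=\dim_kS_q$. Lemma \ref{lem:count} finishes the proof.
\end{proof}

\begin{Rem}
Only the averaging projection required $\chara k\nmid|G|$. If $G$ is small and $\chara k$ divides $|G|$, the rest of the proof yields $s_{\dd\sigma}(R)=0$. Indeed, the invariant linear forms $\Phi_i(0)$ now vanish on $\Tr(V_q)$. By \eqref{eq:origin} the $m_j(0)$ remain independent modulo $\Tr(V_q)$, so $\frk_R\cC^q\leq\dim_k(R_q/\Tr(S_q))$. With $h$ and $e$ as in Lemma \ref{lem:count}, the space $\Tr(S_{\leq N})$ contains $\Tr(h)R_{\leq N-e}$, and $\Tr(h)\neq0$ by \eqref{eq:h}. The inequalities of that lemma then give
\[
\sum_{q=0}^N\frk_R\cC^q\leq\dim_kR_{\leq N}-\dim_kR_{\leq N-e}=O(N^{n-1}).
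\]
The F-signature also vanishes in this case, by work of Broer and Yasuda; see \cite{HK}.
\end{Rem}

\section{Symmetric signature of isolated hypersurface singularities}\label{sec:hyper}

Let $n\geq4$ and let $f\in P=k[x_1,\dots,x_n]$ be a form of degree $d\geq2$ such that $R=P/(f)$ is a domain with an isolated singularity. Write $f_i=\partial f/\partial x_i$ and $\fm=(x_1,\dots,x_n)R$. By the Jacobian criterion, the origin is the only common zero of $f,f_1,\dots,f_n$.

We use a standard criterion \cite[Proposition 1.4.1(b)]{BH98}. A finitely generated module $M$ over a Noetherian ring $R$ is reflexive if and only if $M_\fp$ is reflexive for all primes $\fp$ with $\depth R_\fp\leq1$, and $\depth M_\fp\geq2$ for all other primes.

\begin{Lemma}\label{lem:reflexive}
For every $q\geq1$, the module $M=\Sym^q_R(\Omega_{R/k})$ is reflexive.
\end{Lemma}

\begin{proof}
The symmetric algebra of $\Omega_{R/k}$ is $T/(\dd f)$, where $T=R[\dd x_1,\dots,\dd x_n]$ is a polynomial ring over $R$ and $\dd f=\sum_if_i\,\dd x_i\neq0$. Grade $T$ by the degree in the $\dd x_i$. Since $T$ is a domain, we obtain a free resolution
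\[
0\longrightarrow T_{q-1}\xrightarrow{\ \dd f\ }T_q\longrightarrow M\longrightarrow0.
\]
By the depth lemma, $\depth M_\fm\geq\depth R_\fm-1=n-2\geq2$. At any other prime $\fp$ some $f_i$ is a unit, so $(\Omega_{R/k})_\fp$ is free, and hence so is $M_\fp$. The criterion applies.
\end{proof}

\begin{Theorem}[Brenner--Caminata]\label{thm:hyper}
For $R$ as above with $\chara k\nmid d$, we have
\begin{enumerate}
\item $\frk_R\Sym^q_R(\Omega_{R/k})=0$ for all $q\geq1$;
\item $s_{\dd\sigma}(R)=0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Euler's formula the ideal $(f_1,\dots,f_n)$ of $P$ contains $f$, so it has height $n$. By Krull's height theorem, $f_1,\dots,f_n$ are linearly independent over $k$.

Let $\varphi\colon\Sym^q_R(\Omega_{R/k})\to R$ be $R$-linear, and let $\mu$ be a monomial of degree $q-1$ in the $\dd x_i$. As in \cite[Lemma 3.4]{BC19}, we apply $\varphi$ to the relation $\mu\,\dd f=0$ and get
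\[
\sum_{i=1}^n\varphi(\mu\,\dd x_i)\,f_i=0\quad\text{in }R.
\]
If $c_i\in k$ is the constant term of $\varphi(\mu\,\dd x_i)$, the component of degree $d-1$ reads $\sum_ic_if_i=0$ in $R_{d-1}=P_{d-1}$. So all $c_i$ vanish. The monomials $\mu\,\dd x_i$ generate $\Sym^q_R(\Omega_{R/k})$, hence the image of $\varphi$ lies in $\fm$. This proves (1).

By (1) and Lemma \ref{lem:reflexive}, the numerator in the definition of $s_{\dd\sigma}(R)$ equals $\frk_R\cC^0=1$. The denominator tends to infinity, which proves (2).
\end{proof}

\begin{Rem}
Statement (2) remains true when $\chara k$ divides $d$. If the $f_i$ are linearly independent, the proof is unchanged. Otherwise we can change coordinates linearly so that $f_1=0$. Then $f_2,\dots,f_n$ are independent, because $(f,f_2,\dots,f_n)$ has height $n$. The argument above shows that every $\varphi$ sends all monomials other than $(\dd x_1)^q$ into $\fm$. Reducing a surjection onto a free module modulo $\fm$, we find $\frk_R\cC^q\leq1$. Since $\rank_R\cC^q=\binom{q+n-2}{n-2}$ tends to infinity, $s_{\dd\sigma}(R)=0$.

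Statement (1) can fail. For $f=x_1^2+x_2x_3+x_4x_5$ in characteristic $2$, the derivation $\partial/\partial x_1$ defines a surjection $\Omega_{R/k}\to R$.
\end{Rem}

\end{document}
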